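\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[plain]{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rank}{rank}

\title{Learning Many-to-Many Stable Matchings by Trial and Error:\\ An Efficient Algorithm and a Tight Cubic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-sided market whose agents have quotas and hidden preferences. The designer repeatedly announces a matching and, unless it is stable, hears a single adversarially chosen complaint, such as a blocking pair. With $n$ agents on each side, Emamjomeh-Zadeh, Gonczarowski and Kempe showed that $\mathcal{O}(n^3\log n)$ trials suffice if computation is free, and gave a polynomial-time algorithm for bounded quotas. The known lower bound was $\Omega(n^2)$. We answer the two questions that this leaves: \textit{i)} Is there a polynomial-time algorithm for arbitrary quotas? \textit{ii)} How many trials are really needed?

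First, we give a deterministic polynomial-time algorithm that uses at most $n^3+n^2+1$ trials for any quotas. It rests on the fact that the worst cases of all entries of a list are attained simultaneously by a single weak order. Second, we prove that every algorithm, even a randomized one with unlimited computation, needs $\Omega(n^3)$ trials. More generally, the complexity for $m$ firms and $n$ workers is $\Theta(mn(m+n))$.
\end{abstract}

\section{Introduction}

In many two-sided markets an agent takes several partners. Students enrol in several courses, consultants serve several firms, and colleges admit many applicants. The classical way to clear such a market is to collect everybody's ranking and run deferred acceptance \cite{GS62,Roth84}. Often, however, the rankings are not available, and the designer sees only how the market reacts. An assignment is announced, and if it is unstable, then some pair who would rather work together make themselves known.

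Bei, Chen and Zhang \cite{BCZ13} and Emamjomeh-Zadeh, Gonczarowski and Kempe \cite{EGK20} studied this process as \emph{trial and error}. In one-to-one markets with $n$ agents on each side, $\mathcal{O}(n^2\log n)$ trials suffice, with a randomized polynomial-time algorithm, and $\Omega(n^2)$ are necessary. For many-to-many markets, \cite{EGK20} gives a polynomial-time algorithm when the quotas are bounded by a constant. For arbitrary quotas it shows that $\mathcal{O}(n^3\log n)$ trials suffice, but by an algorithm that is not known to be efficient. To our knowledge these are still the best bounds, and no lower bound above $\Omega(n^2)$ has been shown. Two questions therefore remain: \emph{i)} Can a stable matching be learned in polynomial time when quotas are large? \emph{ii)} Do quotas actually increase the number of trials, and if so, by how much? We settle both for arbitrary quotas.

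\subsection{What does a complaint reveal?}

Suppose that a firm with one seat complains that it would rather hire $a$. The designer learns one comparison, so what is known about the firm is always a partial order. Now suppose that the firm has many seats, filled by a set $S$. The same complaint says only that $a$ is better than \emph{some} member of $S$. The designer's knowledge is then a collection of disjunctions, which no partial order describes. As we will see in Section~\ref{sec:arbitrary}, a designer who fills in the missing information arbitrarily, though consistently, may need exponentially many trials.

\subsection{Which completion should one try?}

Menon and Larson \cite{ML18} study stable marriage with partially known lists. They judge a matching by its worst completion, and their key observation is that a single completion attains the worst case for all pairs at once. This lets them replace exponentially many completions by a test on weak orders.

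A similar property holds for disjunctive information. For each entry of a list, we ask for the lowest tier that it can occupy given the complaints so far. These separate worst cases are again attained all at once, by one weak order that is easy to compute. Our algorithm tries a weakly-stable matching for these weak orders, and every complaint pushes some entry up by a tier.

The lower bound uses a device resembling one in \cite{ML18}, that of moving an entry to the bottom of a list without creating any new violation. We use it to show that, even after many complaints, most workers remain plausible candidates for the bottom of a firm's list.

\subsection{Contributions}

\begin{itemize}
\item We give a deterministic polynomial-time algorithm that finds a stable matching of $m$ firms and $n$ workers, with arbitrary quotas, in at most $\frac12 mn(m+n+2)+1$ trials (Theorem~\ref{thm:upper}). For $m=n$ this also removes the logarithmic factor from the bound of \cite{EGK20}.

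\item We prove a matching lower bound against randomized algorithms (Theorem~\ref{thm:lower}). It holds even if every pair is acceptable and all workers share a known ranking. The complexity is thus $\Theta(mn(m+n))$, and in particular $\Theta(n^3)$ for $m=n$.

\item We show that a common quota $q$ forces $\Omega(qn^2)$ trials whenever $4\log_2 n\le q\le n/32$. We also show that college admissions with a fixed number of colleges takes $\Theta(n^2)$ trials, although such a market has only $\mathcal{O}(n)$ pairs (Corollary~\ref{cor:tight}).
\end{itemize}

\subsection{Related Work}

The closest papers are \cite{BCZ13} and \cite{EGK20}. From them we take the model, and the general scheme of guessing a list for each agent, trying a matching that is stable for the guesses, and correcting a guess after each complaint. Their guesses are chosen so that each correction eliminates many of the remaining orders, as in the work of Goldman, Rivest and Schapire \cite{GRS93} on learning a total order. Our algorithm neither counts nor samples orders.

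Menon and Larson \cite{ML18} treat the partial information as fixed and look for a matching with few blocking pairs. They do not consider interaction or quotas. Drummond and Boutilier \cite{DB13} and Rastegari et al.\ \cite{RCIL13} do let the designer gather information, but through queries or interviews that the designer selects. Gonczarowski et al.\ \cite{GNOR19} prove an $\Omega(n^2)$ lower bound for one-to-one markets under general Boolean queries. In our model it is the adversary who decides what is revealed.

Finally, constraints of the form ``$a$ comes after some member of $S$'' are known in scheduling as AND/OR precedence constraints. The existence of a least solution for them is standard; see M\"ohring, Skutella and Stork \cite{MSS04}. Computing it by repeated increments is also the idea behind the progress measures of Jurdzi\'nski \cite{Jur00}. What is new in Section~\ref{sec:upper} is the use of that solution as the designer's guess.

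\section{Preliminaries}

Let $F$ be a set of $m$ firms and $W$ a set of $n$ workers. Each agent $v$ has a publicly known quota $q_v\ge1$. Let $O_v$ consist of the agents on the other side together with a symbol $\bot$, which stands for an empty seat. Agent $v$ has a hidden strict linear order $\succ_v$ on $O_v$, and finds $a$ \emph{acceptable} if $a\succ_v\bot$. A \emph{profile} lists the orders of all agents. A \emph{matching} is a set $M\subseteq F\times W$ in which each agent $v$ has a set $M(v)$ of at most $q_v$ partners.

\begin{definition}[blocking pair/blocking agent]
An agent $v$ desires an agent $a\notin M(v)$ if $a$ is acceptable to $v$, and either $|M(v)|<q_v$ or $a\succ_v s$ for some $s\in M(v)$. A pair $(f,w)\notin M$ is a blocking pair if $f$ and $w$ desire each other. An agent is a blocking agent if it has an unacceptable partner.
\end{definition}

\begin{definition}[stable/weakly-stable matching]
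A matching is stable if it has no blocking pair and no blocking agent. Given a weak order (a ranking with ties) for each agent, a matching is weakly-stable if it is stable for some way of breaking the ties.
\end{definition}

We use one classical fact: every profile has a stable matching, and deferred acceptance finds one in polynomial time \cite{GS62,Roth84}.

\subsection{What problem do we consider?}

\begin{problem}[trial-and-error-stable-matching]\label{prob:main}
A profile is fixed but hidden. In each trial the designer announces a matching. If it is stable, the process ends. Otherwise the designer receives a complaint, which is one blocking pair or one blocking agent, chosen by an adversary who knows the profile and the past trials. The cost is the number of trials.
\end{problem}

\textbf{Remark:} A complaint does not say which current partner an agent would give up. Against a randomized designer, the profile is fixed before any coins are tossed.

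\medskip
A \emph{clause} is a pair $(a,S)$, where $S$ is a nonempty set that does not contain $a$. We call $a$ its \emph{head} and $S$ its \emph{body}. An order \emph{satisfies} the clause if it ranks $a$ above at least one member of $S$. The following lemma turns complaints into clauses.

\begin{lemma}\label{lem:clause}
Let $M$ be stable for a guessed profile $\succ'$. From $M$, $\succ'$ and any complaint about $M$, one can compute an agent $v$ and a clause on $O_v$ that $\succ_v$ satisfies and $\succ'_v$ does not.
\end{lemma}

\begin{proof}
If the complaint is a blocking agent $v$, take $(\bot,M(v))$. Some partner of $v$ is truly unacceptable, whereas all of them are acceptable under $\succ'_v$.

If the complaint is a pair, then this pair does not block $M$ under $\succ'$. So one of its members, $v$, does not desire the other, $a$, under $\succ'_v$. If $\bot\succ'_v a$, take $(a,\{\bot\})$, which $\succ_v$ satisfies because $v$ truly desires $a$. Otherwise $|M(v)|=q_v$, and $\succ'_v$ ranks $a$ below all of $M(v)$. In this case take $(a,M(v))$. As $v$ has no empty seat and truly desires $a$, the order $\succ_v$ satisfies this clause.
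\end{proof}

\section{Investigating weakly-stable trials}\label{sec:upper}

In this section we answer the first question. We begin by showing that the choice of a completion matters, and then describe a choice that works.

\subsection{Is an arbitrary consistent guess good enough?}\label{sec:arbitrary}

\begin{proposition}
In a market with one firm of quota $q<n$ and $n$ workers, there is a run with $\binom{n-1}{q}$ unsuccessful trials in which every trial is stable for some profile that agrees with all earlier complaints.
\end{proposition}

\begin{proof}
Let all pairs be acceptable, and let $e$ be the favourite worker of the firm $f$. The designer tries each $q$-element set $S\subseteq W\setminus\{e\}$ in turn, and the complaint is always $(f,e)$. The trial $S$ is stable for the guess that ranks $S$ first, then $e$, and then the other workers. Every earlier set $S'$ has a member outside $S\cup\{e\}$, and the guess ranks this member below $e$. So the guess agrees with all earlier complaints.
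\end{proof}

\subsection{\texorpdfstring{The least scoring: An efficient algorithm with $\mathcal{O}(n^3)$ trials}{The least scoring}}

A \emph{scoring} for $v$ is a map $y:O_v\to\{0,1,2,\dots\}$. We view it as a weak order in which higher scores are better. It \emph{respects} a clause $(a,S)$ if $y(a)>\min_{s\in S}y(s)$. Let $\rank_v(a)$ be the number of elements of $O_v$ that $\succ_v$ ranks below $a$. Note that $\rank_v$ respects every clause that $\succ_v$ satisfies.

\begin{lemma}\label{lem:least}
Let $K$ be a set of clauses that $\succ_v$ satisfies.
\begin{enumerate}[label=\roman*)]
\item There is a scoring $\ell_K$ that respects $K$ and is pointwise at most every scoring that respects $K$. In particular $\ell_K\le\rank_v$. It can be computed in time polynomial in $|K|$ and $|O_v|$.
\item Suppose that $\succ_v$ also satisfies $(a,S)$, but some tie-breaking of $\ell_K$ does not. Then, for $K'=K\cup\{(a,S)\}$, we have $\ell_{K'}\ge\ell_K$ pointwise and $\ell_{K'}(a)>\ell_K(a)$.
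\end{enumerate}
\end{lemma}

\begin{proof}
Start from $y\equiv0$. As long as $y$ fails to respect some clause $(a,S)\in K$, add one to $y(a)$. Let $z$ be any scoring that respects $K$. If $y\le z$ holds before an increment, then
\[
y(a)\le\min_{s\in S}y(s)\le\min_{s\in S}z(s)<z(a),
\]
so $y\le z$ holds afterwards too. Taking $z=\rank_v$ shows that the process stops after at most $\binom{|O_v|}{2}$ increments. Its output is the required $\ell_K$.

For the second part, $\ell_{K'}$ respects $K$, and hence $\ell_{K'}\ge\ell_K$. Some tie-breaking of $\ell_K$ puts $a$ below all of $S$. Therefore $\ell_K(a)\le\min_{s\in S}\ell_K(s)\le\min_{s\in S}\ell_{K'}(s)<\ell_{K'}(a)$.
\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $K_v\leftarrow\emptyset$ for every agent $v$
\Loop
\State for every $v$, obtain $\succ'_v$ from $\ell_{K_v}$ by breaking ties arbitrarily
\State compute a matching $M$ that is stable for $\succ'$, and announce it
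\State \textbf{if} there is no complaint \textbf{then return} $M$
\State find an agent $v$ and a clause as in Lemma~\ref{lem:clause}, and add the clause to $K_v$
\EndLoop
\end{algorithmic}
\caption{Each trial is weakly-stable for the least scorings.}
\label{alg}
\end{algorithm}

With this lemma in hand, the analysis of Algorithm~\ref{alg} is short.

\begin{theorem}\label{thm:upper}
For arbitrary quotas, Algorithm~\ref{alg} runs in deterministic polynomial time and finds a stable matching within $\frac12 mn(m+n+2)+1$ trials.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:clause}, the true order $\succ_v$ satisfies $K_v$ throughout. Consider the potential
\[
\Phi=\sum_{v\in F\cup W}\ \sum_{a\in O_v}\ell_{K_v}(a).
\]
It starts at zero. By Lemma~\ref{lem:clause} and the second part of Lemma~\ref{lem:least}, every complaint increases it by at least one. By the first part of Lemma~\ref{lem:least},
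\[
\Phi\le\sum_v\sum_{a\in O_v}\rank_v(a)=m\binom{n+1}{2}+n\binom{m+1}{2}=\frac{mn(m+n+2)}{2}.
\]
This bounds the number of complaints, and hence also the number of stored clauses. Each iteration computes the least scorings and runs deferred acceptance once, so the total time is polynomial.
\end{proof}

\textbf{Remark:} The clauses need not be stored. It suffices to keep one scoring per agent and, after each complaint, to add one to the score of the head of the new clause. The invariant in the proof of Lemma~\ref{lem:least} keeps these scores at most $\rank_v$, so the same bound holds.

\section{Can one do better?}

We now show that Theorem~\ref{thm:upper} is optimal up to a constant factor. We first study a single list, and then build a market in which the designer has to deal with the firms' lists one after another. We have not tried to optimize constants.

\subsection{The case of a single list}

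\begin{problem}[top-$q$]\label{prob:top}
A linear order on a set $X$ of $N$ elements is hidden. In each round a learner submits a set $S\subseteq X$ with $|S|\le q$. An element $e\in X\setminus S$ is a valid reply if $|S|<q$ or if $e$ is above some member of $S$. The game ends when $S$ consists of the top $q$ elements. Otherwise the learner receives a valid reply.
\end{problem}

Note that the top set is exactly the submission for which no valid reply exists.

\begin{proposition}\label{prop:top}
Let $N\ge16q$, $q\ge4\log_2N$ and $T=\lfloor Nq/32000\rfloor$. There is a distribution over orders, and a randomized rule for choosing valid replies, with the following property. For every randomized learner, with probability at least $1/2$, none of the first $T$ submissions is the top set.
\end{proposition}

\begin{proof}
At a high level, the adversary replies with a random element and hopes that it is valid. It uncovers the order from the bottom only when this hope fails, or when too many of its earlier replies are still unexplained. We will show that it uncovers only $\mathcal{O}(1/q)$ elements per round.

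Let $k=\lfloor N/(16q)\rfloor$ and $h=\lfloor q/4\rfloor$. The assumptions give $q\ge16$, and so
\[
k\ge\frac{N}{32q},\qquad 8qk\le\frac N2,\qquad \frac q5\le h\le\frac q4 .
\]
Choose disjoint \emph{pools} $P_1,\dots,P_k\subseteq X$, each of size $8q$, uniformly at random. Call the other elements \emph{fillers}. From bottom to top, the hidden order lists the fillers in a fixed order, then $P_1$, then $P_2$, and so on. Each pool is ordered uniformly and independently.

Next we describe a \emph{script} for the adversary. It maintains the following:
\begin{itemize}
\item the index $j$ of the current pool, initially $1$;
\item a set $R\subseteq P_j$ of \emph{exposed} elements, initially empty;
\item a list of \emph{open} clauses on $P_j$, initially empty.
\end{itemize}
To \emph{expose} means to add the lowest element of $P_j\setminus R$ to $R$, and to \emph{close} (that is, remove) every open clause whose body contains this element. For a submission $S$, and for the current values of $j$ and $R$, write
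\[
L=P_1\cup\dots\cup P_{j-1}\cup R\qquad\text{and}\qquad E=P_j\setminus(R\cup S).
\]
Every element of $E$ is above all of $L$ and above all fillers. The script handles $S$ in four steps.
\begin{enumerate}
\item \textbf{Test.} This step is run only if $|S|=q$, $S\cap L=\emptyset$, and $B=S\cap P_j$ has at least $q/2$ elements. Draw $e$ uniformly from $E$. If $e$ is above some member of $B$, the test \emph{passes}, and the clause $(e,B)$ is opened. Otherwise the test \emph{fails}, and we expose until $R$ meets $B$.
\item \textbf{Clean up.} While there are $h$ open clauses, expose.
\item \textbf{Advance.} If $|R|\ge4q$ and $j=k$, the script \emph{stops}. If $|R|\ge4q$ and $j<k$, increase $j$ by one, and empty both $R$ and the list of open clauses.
\item \textbf{Reply.} If a test passed in this round, reply with $e$. Otherwise reply with the first element of $E$ in a fixed enumeration of $X$.
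\end{enumerate}
Every round starts with $|R|<4q$ and with fewer than $h$ open clauses. So there are never more than $h$ open clauses, and $|E|\ge8q-4q-q=3q$ in Steps~1 and~4.

Let us see when the reply is valid. It is valid if a test passed, and it is valid if $|S|<q$. It is also valid if $S$ meets $L$ in Step~4, which is the case after every failed test. In any remaining round no test was run and the state did not change. Moreover $|S|=q$, $S\cap L=\emptyset$ and $|S\cap P_j|<q/2$. We call such a round \emph{blind}. In a blind round, $S$ has more than $q/2$ elements outside $P_1\cup\dots\cup P_j$, and the reply is valid as soon as one of them is a filler.

The actual rule follows the script until the script stops or would give an invalid reply. From then on it gives arbitrary valid replies. For the analysis, we let the script run against the learner regardless of validity, and extend the learner arbitrarily to histories that contain invalid replies. We need the following two lemmas about this run, which are proved in Sections~\ref{sec:pf-expose} and~\ref{sec:pf-blind}.

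\begin{lemma}\label{lem:expose}
The expected number of exposures in the first $T$ rounds is at most $1000\,T/q$.
\end{lemma}

\begin{lemma}\label{lem:blind}
The probability that one of the first $T$ rounds is blind and has a submission without a filler is at most $T\cdot2^{-q/2}$.
\end{lemma}

The script can stop only after $4qk$ exposures. Also, $T\le kq^2/1000$. So by Lemma~\ref{lem:expose} and Markov's inequality, it stops within $T$ rounds with probability at most
\[
\frac{1000\,T}{4kq^2}\le\frac14 .
\]
By Lemma~\ref{lem:blind}, it gives an invalid reply within $T$ rounds with probability at most $T/N^2\le1/4$. If neither event occurs, then the actual rule agrees with the script for $T$ rounds and all $T$ replies are valid. In that case none of the $T$ submissions is the top set.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:expose}}\label{sec:pf-expose}

By the \emph{history} at a given moment we mean the learner's coins, the sets $P_1,\dots,P_j$, all draws and test outcomes so far, and the sequence of exposed elements. We first describe what the history says about the current pool.

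\begin{claim}\label{clm:posterior}
At the start of a round, and before each exposure in Step~2, the conditional distribution of the order on $P_j\setminus R$, given the history, is uniform over the orders that satisfy the open clauses.
\end{claim}

\begin{proof}
When $P_j$ becomes the current pool, its order is uniform and independent of the history. Each draw is uniform on a set that the history determines, so it is equally likely under all orders that agree with the history. Hence the conditional distribution is uniform over those orders.

An order of $P_j$ agrees with the history exactly when it begins with the exposed sequence and gives the recorded outcome in each test. The outcome of a failed test is determined by the exposed sequence, which contains both $e$ and the lowest member of $B$. The outcome of a passed test whose clause has been closed is also determined by it. Indeed, the lowest member of $B$ has been exposed, and $e$ was exposed later or not at all.

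This leaves the open clauses. Their bodies are disjoint from $R$. So are their heads, because each head is above a member of its body. They are therefore the only constraints on the order of $P_j\setminus R$.
\end{proof}

The next claim is the heart of the argument.

\begin{claim}\label{clm:demote}
Let $Z$ be a set of at most $8q$ elements, and let $K$ be a satisfiable set of at most $h$ clauses on $Z$. Choose an order of $Z$ uniformly among those that satisfy $K$. For $B\subseteq Z$ with $|B|\ge q/2$, let $G$ be the position of the lowest member of $B$, where the bottom position is $1$. Then $\Pr[G>i]\le(31/32)^i$ for every $i\ge0$.
\end{claim}

\begin{proof}
Call an element \emph{free} if it is not the head of a clause in $K$. Fix a free element $s$, take any order that satisfies $K$, and move $s$ to the bottom. The new order still satisfies $K$, because every element that was below a head is still below that head. This map is at most $|Z|$-to-one, since the old order is determined by the new one and the old position of $s$. Hence $s$ is at the bottom with probability at least $1/|Z|\ge1/(8q)$.

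The set $B$ has at least $q/2-h\ge q/4$ free elements, so $\Pr[G=1]\ge1/32$. Now condition on the bottom element being some $z\notin B$. Then $z$ is free, and every clause with $z$ in its body is satisfied. The order on $Z\setminus\{z\}$ is thus uniform among those that satisfy the other clauses. The hypotheses hold again for this smaller instance, and the claim follows by induction on $i$.
\end{proof}

We now count the two kinds of exposures separately.

\medskip\noindent\textbf{Exposures in Step 1.} Condition on the history at the start of a round in which a test is run. Let $G$ be the position of the lowest member of $B$ within $P_j\setminus R$. Given the order, the test fails with probability $(G-1)/|E|\le(G-1)/(3q)$, and a failure causes exactly $G$ exposures. By Claims~\ref{clm:posterior} and~\ref{clm:demote},
\[
\mathbb{E}[G(G-1)]=\sum_{i\ge1}2i\Pr[G>i]\le\sum_{i\ge1}2i\left(\frac{31}{32}\right)^{i}\le2\cdot32^2 .
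\]
So Step~1 causes at most $2048/(3q)<683/q$ exposures per round in expectation.

\medskip\noindent\textbf{Exposures in Step 2.} Just before such an exposure there are $h$ open clauses. Each has a body of at least $q/2$ unexposed elements. By Claims~\ref{clm:posterior} and~\ref{clm:demote}, each is closed by the exposure with conditional probability at least $1/32$. The exposure therefore closes at least $h/32\ge q/160$ clauses in conditional expectation.

In $T$ rounds at most $T$ clauses are opened, and each is closed at most once. Let $Y$ be the number of exposures in Step~2 during these rounds. Summing over the at most $N$ such exposures gives $(q/160)\,\mathbb{E}[Y]\le T$.

\medskip
The expected total is thus at most $(683+160)\,T/q\le1000\,T/q$. \qed

\subsubsection{Proof of Lemma~\ref{lem:blind}}\label{sec:pf-blind}

The script never looks at the pools after $P_j$. So, given the history at the start of a round, $P_{j+1}\cup\dots\cup P_k$ is a uniformly random subset of size $8q(k-j)$ of the $N-8qj$ elements outside the first $j$ pools. Its density among these elements is
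\[
\frac{8q(k-j)}{N-8qj}\le\frac{8qk}{N}\le\frac12 .
\]
The history determines the submission and whether the round is blind. In a blind round the submission contains more than $q/2$ of these elements. The probability that all of them fall in later pools is at most $2^{-q/2}$. A union bound over the $T$ rounds completes the proof. \qed

\subsection{From one list to a market}

\begin{theorem}\label{thm:lower}
Consider $m$ firms of quota $q$ and $n$ workers of quota $p$, where $4\log_2n\le q\le n/32$ and $mq\le np/2$. Let $T_0=\lfloor nq/64000\rfloor$. There is a distribution over profiles, and a rule for choosing complaints, against which every randomized algorithm for Problem~\ref{prob:main} makes
\begin{enumerate}[label=\roman*)]
\item at least $mT_0/2$ trials in expectation, and
\item at least $mT_0/4$ trials with probability at least $1-e^{-m/8}$.
\end{enumerate}
In these profiles every pair is acceptable, and all workers have the same known ranking.
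\end{theorem}

\begin{proof}
Every worker ranks the firms as $f_1\succ\dots\succ f_m$. We draw the firms' lists one at a time, and define a set $A_i$ of $q$ workers for each firm $f_i$.

Given $A_1,\dots,A_{i-1}$, let $W_i$ be the set of workers who lie in fewer than $p$ of these sets. At most $(i-1)q/p<n/2$ workers are excluded, so $16q\le n/2<|W_i|\le n$. Firm $f_i$ orders $W_i$ by a fresh sample from the distribution in Proposition~\ref{prop:top}, with $X=W_i$. It ranks the other workers below $W_i$, in a fixed order. Let $A_i$ be its top $q$ workers.

\begin{claim}\label{clm:market}
Suppose that $M(f_l)=A_l$ for all $l<i$. Then $M(f_i)\subseteq W_i$. Moreover, if $e$ is a valid reply to $M(f_i)$ in the top-$q$ game on $W_i$, then $(f_i,e)$ blocks $M$.
\end{claim}

\begin{proof}
A worker outside $W_i$ has all her seats filled by earlier firms, so $M(f_i)\subseteq W_i$. Validity of $e$ means that $f_i$ desires $e$. Since $e\in W_i$, she has fewer than $p$ partners among the earlier firms. So she has either an empty seat or a partner whom she ranks below $f_i$. Hence she desires $f_i$.
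\end{proof}

The adversary proceeds in stages $1,\dots,m$. Given a trial $M$ in stage $i$, let $l$ be the least index with $M(f_l)\ne A_l$, or $l=m+1$ if there is none.
\begin{itemize}
\item If $l<i$, the complaint is $(f_l,w)$, where $w$ is the first worker of $A_l\setminus M(f_l)$ in a fixed enumeration. This $w$ is a valid reply to $M(f_l)$ in the game on $W_l$.
\item If $l=i$, the complaint is $(f_i,e)$, where $e$ is the reply that the rule of Proposition~\ref{prop:top} gives to $M(f_i)$.
\item If $l>i$, stage $i$ ends, and the same trial is passed on to stage $i+1$.
\end{itemize}
After stage $m$ the adversary answers truthfully in any way. By Claim~\ref{clm:market}, every complaint in these stages is a blocking pair.

Now condition on the lists of $f_1,\dots,f_{i-1}$ and on everything that happens before stage $i$ begins. None of this depends on the order that $f_i$ has drawn for $W_i$. During stage $i$, the algorithm can be viewed as a learner for the top-$q$ game on $W_i$. A trial with $l<i$ is answered from the earlier lists alone, and we count it as a submission of the empty set whose reply is discarded. Any other trial submits $M(f_i)$, and the stage ends exactly when this submission is $A_i$.

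Call a stage \emph{long} if it produces at least $T_0$ complaints. Since $\lfloor|W_i|q/32000\rfloor\ge T_0$, Proposition~\ref{prop:top} shows that stage $i$ is long with conditional probability at least $1/2$. (If a stage never ends, the algorithm never finds a stable matching, and we count all remaining stages as long.)

The number of long stages therefore stochastically dominates a binomial variable with parameters $m$ and $1/2$. Its mean is at least $m/2$. By Hoeffding's inequality, it is below $m/4$ with probability at most $e^{-m/8}$. Each complaint belongs to only one stage, so both statements follow.
\end{proof}

By averaging, every algorithm has a fixed profile on which its expected cost is at least $mT_0/2$. Combining this with Theorem~\ref{thm:upper} gives our main conclusions.

\begin{corollary}\label{cor:tight}
The following hold for both the deterministic cost and the expected randomized cost of Problem~\ref{prob:main}, once the larger side of the market is sufficiently large.
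\begin{enumerate}[label=\roman*)]
\item With $m$ firms, $n$ workers and arbitrary quotas, the worst-case cost is $\Theta(mn(m+n))$. For $m=n$ it is $\Theta(n^3)$.
\item With at most $n$ agents on each side, all of quota $q$, where $4\log_2n\le q\le n/32$, it is $\Omega(qn^2)$.
\item With a fixed number $m$ of firms and $n$ workers of quota one, it is $\Theta(n^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds come from Theorem~\ref{thm:upper}, and the lower bounds from Theorem~\ref{thm:lower}. For the first statement, assume by symmetry that $m\le n$, and take $q=\lfloor n/32\rfloor$ and $p=m$. For the second, take $m=\lfloor n/2\rfloor$ and $p=q$. For the third, take $q=\lfloor n/(32m)\rfloor$ and $p=1$.
\end{proof}

\section{Conclusion}

We have determined, up to a constant factor, how many trials are needed to learn a stable matching when quotas are unrestricted. The optimum is attained by a simple deterministic polynomial-time algorithm, which guesses the lowest scores that the complaints allow. Quotas do make the problem harder. They raise its cost from at most $\mathcal{O}(n^2\log n)$ to $\Theta(n^3)$, because an agent can complain many times without revealing which of its partners is the weakest.

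Our bounds are not tight for small quotas. We do not close the gap between $\Omega(n^2)$ and $\mathcal{O}(n^2\log n)$ for one-to-one markets. For a common quota $q$ with $2\le q=o(n)$, our upper bound remains $\mathcal{O}(n^3)$, while our lower bound is $\Omega(qn^2)$ and requires $q\ge4\log_2n$. It would be interesting to know whether $qn^2$ is the right order, up to logarithmic factors, throughout this range.

\end{document}
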